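# Representations of modality at most two via a Casimir inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popov classified the irreducible representations of simple algebraic groups of modality at most 2. His proof uses the classifications of visible and of cofree representations, the tables of generic stabilizers, and Kempf's theorem on quotient surfaces. We give a direct proof that uses none of these. The main step is a short general criterion: if the split Casimir operator is nonpositive on $\Lambda^2V$, then the modality of $V$ equals $\dim V/\!\!/G$.

## 1. Introduction

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic zero, and let $V$ be a $G$-module. Put
$$A=k[V]^G,\qquad d=\operatorname{tr\,deg}A=\dim V/\!\!/G,\qquad V_{(s)}=\{x\in V:\dim Gx=s\}.$$
The *modality* $\operatorname{mod}V$ is the maximum of $\dim V_{(s)}-s$ over the nonempty $V_{(s)}$. We always have
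$$d\ \le\ \text{codimension of a general orbit}\ \le\ \operatorname{mod}V. \tag{1}$$
The module is *modality-regular* if the second inequality is an equality. It is *stable* if general orbits are closed.

We name an irreducible module by its type and highest weight, in Bourbaki's numbering [B], up to automorphisms of the Dynkin diagram. In types $A_r,B_r,C_r,D_r$ we take $r\ge1,3,2,4$ respectively. Consider three lists.

- $\mathcal L_0$: $(A_r,\varpi_1)$; $(A_r,\varpi_2)$ with $r\ge4$ even; $(C_r,\varpi_1)$; $(D_5,\varpi_5)$.
- $\mathcal L_1$: $(A_r,2\varpi_1)$; $(A_r,\varpi_2)$ with $r\ge3$ odd; $(B_r,\varpi_1)$; $(D_r,\varpi_1)$; $(A_1,3\varpi_1)$; $(A_r,\varpi_3)$ with $r=5,6,7$; $(B_r,\varpi_r)$ with $r=3,4,5$; $(C_2,\varpi_2)$; $(C_3,\varpi_3)$; $(D_6,\varpi_6)$; $(D_7,\varpi_7)$; $(G_2,\varpi_1)$; $(E_6,\varpi_1)$; $(E_7,\varpi_7)$.
- $\mathcal L_2$: $(A_1,4\varpi_1)$; $(A_2,\varpi_1+\varpi_2)$; $(A_2,3\varpi_1)$; $(B_6,\varpi_6)$; $(C_2,2\varpi_1)$; $(C_3,\varpi_2)$; $(F_4,\varpi_4)$; $(G_2,\varpi_2)$.

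**Theorem** (Popov [P2]). *Let $G$ be connected and simple, and let $V$ be a nontrivial irreducible $G$-module. For each $j\in\{0,1,2\}$,*
$$\operatorname{mod}V=j\iff d=j\iff V/\!\!/G\cong\mathbf A^j\iff V\in\mathcal L_j .$$
*All these modules are modality-regular. Moreover, $\operatorname{mod}V=0$ if and only if $V$ is not stable.*

In [P2] the lists are stated up to duality. Diagram automorphisms are needed to include also $(D_4,\varpi_3)$, $(D_4,\varpi_4)$ and $(D_6,\varpi_5)$, which define the same linear groups as listed modules.

### Previous work

The case of modality zero goes back to Sato–Kimura [SK] and Kac [Ka]. The only proof of the whole theorem that I know is Popov's. It is a short deduction from four substantial results:

1. Kempf's theorem that a two-dimensional quotient of a module by a connected semisimple group is an affine plane [Ke].
2. The Kac–Popov–Vinberg classification of irreducible modules of simple groups with polynomial invariants [KPV].
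3. Kac's classification of irreducible *visible* modules, those with finitely many orbits in the null cone [Ka]. This draws on Vinberg's theory of graded Lie algebras [V].
4. The tables of quotient dimensions and generic stabilizers [PV], combined with Popov's stability criterion [P1].

Related later work, on representations with few invariants [GG] and on spherical null cones [C], also starts from classifications of generic stabilizers.

### What is new

The new ingredient is Proposition 1, together with its application to the theorem. It controls all families of orbits at once, by minimizing one function on a projective variety. Checking its hypothesis amounts to checking that one coefficient of the highest weight is at most 2. Two spin modules fail this test, and a single enlargement handles both. This replaces item 3 and the theory behind it.

Items 1, 2 and 4 are also eliminated. The remaining casework consists of Weyl's dimension formula and a few explicit sums of weight vectors. No orbits are classified, and no table of stabilizers or invariants is used.

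Several auxiliary ideas are known, and we prove what we need of them. The function we minimize is that of Ness [N] and Kirwan [Ki]. Lemma 3 is a routine enumeration of the kind found in [AVE, SK]. Lemma 5 is due to Andreev–Vinberg–Elashvili [AVE] and Popov [P1]. Formula (3) and the subspaces in Lemma 6 come from [Ka, DK]. The pencil argument of Section 5 is in the spirit of Mori [M].

### Standard facts used

Besides basic algebraic geometry and highest weight theory, we use the following.

- For connected semisimple $G$, the ring $A$ is factorial with fraction field $k(V)^G$. Hence, by Rosenlicht's theorem, the first inequality in (1) is an equality [PV, §§2–3].
- Over $\mathbb C$, a zero of the moment map has a closed orbit (Kempf–Ness [KN]).
- A subfield of $k(V)$ of transcendence degree one over $k$ is a rational function field (Lüroth).
- Ternary cubics have a nonzero $SL_3$-invariant of degree 4 (Aronhold).

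We may take the simple group $G$ simply connected, so that $G$ and $V$ are defined over $\overline{\mathbb Q}$. The sets $V_{(s)}$ and the graded algebra $A$ are compatible with extensions of algebraically closed fields. So is stability, since it means that some nonzero invariant vanishes on all orbits of nonmaximal dimension. We therefore assume $k=\mathbb C$.

## 2. The criterion

In this section $G$ is any connected reductive group. Fix a maximal compact subgroup $K$, an invariant Hermitian product $\langle\,,\rangle$ on $V$, and an invariant Euclidean product $(\,,)$ on $i\operatorname{Lie}K$. Choose the maximal torus $T$ compatibly with $K$, so that distinct weight spaces are orthogonal.

An orthonormal basis $(\xi_a)$ of $i\operatorname{Lie}K$ is a complex basis of $\mathfrak g$, and it acts by Hermitian operators. Define the moment map and the split Casimir operator by
$$\mu(x)=\sum_a\langle\xi_ax,x\rangle\,\xi_a,\qquad \Omega=\sum_a\xi_a\otimes\xi_a .$$
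For $z=x\otimes w-w\otimes x\in\Lambda^2V$, expansion gives
$$\tfrac12\langle\Omega z,z\rangle=(\mu(x),\mu(w))-\sum_a|\langle\xi_ax,w\rangle|^2 .$$
Consequently,
$$w\perp\mathfrak gx\quad\Longrightarrow\quad \mu(x+w)=\mu(x)+\mu(w),\quad (\mu(x),\mu(w))=\tfrac12\langle\Omega z,z\rangle. \tag{2}$$

**Proposition 1.** *If $\Omega\le0$ on $\Lambda^2V$, then $\operatorname{mod}V=d$.*

*Proof.* Let $\mathcal N$ be the null cone, the fibre of $V\to V/\!\!/G$ through $0$. We first show that *every irreducible closed $G$-stable cone $Z\subseteq\mathcal N$ has a dense orbit*.

Assume $Z\ne0$. By compactness, the function $\varphi(y)=|\mu(y)|^2/|y|^4$ attains its minimum on $Z\smallsetminus0$ at a unit vector $x$. Put $h=\mu(x)$. The orbit $Gx$ is not closed, so $h\ne0$ and $\langle hx,x\rangle=|h|^2>0$. Minimality gives
$$0=\frac{d}{dt}\Big|_{t=0}\varphi(e^{th}x)=4\big(|hx|^2-\langle hx,x\rangle^2\big).$$
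By the equality case of Cauchy–Schwarz, $hx=|h|^2x$. Thus $x\in\mathfrak gx$.

Let $w\perp\mathfrak gx$ be small and nonzero. Then $w\perp x$, and (2) gives
$$\varphi(x+w)\le\frac{|h|^2+|\mu(w)|^2}{(1+|w|^2)^2}<|h|^2=\varphi(x),$$
because $|\mu(w)|^2=O(|w|^4)$. So $x$ is an isolated point of $Z\cap\big(x+(\mathfrak gx)^\perp\big)$. Hence $\dim Z\le\dim\mathfrak gx$, and $Gx$ is dense in $Z$.

Now let $Y$ be the closure of an irreducible component of $V_{(s)}$. Since $G\times\mathbb C^*$ is connected, $Y$ and the components of $Y\cap\mathcal N$ are $G$-stable cones. All orbits in $Y$ have dimension at most $s$, so $\dim(Y\cap\mathcal N)\le s$ by what we just proved. As $Y\cap\mathcal N$ is a nonempty fibre of $Y\to V/\!\!/G$, we get $\dim Y\le s+d$. Thus $\operatorname{mod}V\le d$, and (1) gives equality. ∎

The hypothesis can be read off from highest weights. Let $\rho$ be the half-sum of the positive roots, and put $c(\nu)=(\nu,\nu+2\rho)$.

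**Lemma 2.** *Let $V,V'$ be irreducible with highest weights $\lambda,\lambda'$. Then $\Omega\le(\lambda,\lambda')$ on $V\otimes V'$. On $\Lambda^2V$ we have*
$$\Omega\le\max\{(\lambda,\lambda)-2(\lambda,\alpha):\ \alpha\text{ simple},\ (\lambda,\alpha)>0\}.$$

*Proof.* On a component of $V\otimes V'$ of highest weight $\nu$, the operator $\Omega$ is the scalar $\frac12(c(\nu)-c(\lambda)-c(\lambda'))$. For dominant weights $\nu\le\nu'$ we have
$$c(\nu')-c(\nu)=(\nu'-\nu,\nu'+\nu+2\rho)\ge0.$$
Taking $\nu'=\lambda+\lambda'$ gives the first bound. Every weight of $\Lambda^2V$ is at most one of the dominant weights $2\lambda-\alpha$, with $\alpha$ as in the statement. Taking $\nu'=2\lambda-\alpha$ and using $2(\rho,\alpha)=(\alpha,\alpha)$ gives the second. ∎

## 3. Small modules and their modality

From now on $G$ is simple with highest root $\theta$, and $V$ is irreducible with highest weight $\lambda\neq0$. Call $V$, or $\lambda$, *small* if $\dim V\le\dim G+2$.

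**Lemma 3.** *A small module lies in $\mathcal L_0\cup\mathcal L_1\cup\mathcal L_2$, or is adjoint of rank at least $3$, or is $(C_r,\varpi_2)$ with $r\ge4$.*

*Proof.* Weyl's dimension formula $D(\lambda)=\prod_{\alpha>0}\big(1+(\lambda,\alpha)/(\rho,\alpha)\big)$ gives
$$D(\lambda+\nu)\ge D(\lambda)+D(\nu)-1$$
for dominant $\lambda,\nu$. So nonzero dominant summands of small weights are small. Outside type $A$, no $\theta+\nu$ with $\nu\ne0$ is small, since $D(\nu)\ge4$. We examine the fundamental weights and then sums of the small ones.

*Type $A_{n-1}$.* Since $D(\varpi_i)=\binom ni$, the small fundamental weights are, up to duality, $\varpi_1$, $\varpi_2$, and $\varpi_3$ for $n\le8$. For $i\le j$,
$$D(\varpi_i+\varpi_j)=\frac{j-i+1}{n+1}\binom{n+1}{i}\binom{n+1}{j+1}.$$
This is at least $n(n+1)$ if $2\le j\le n-2$, and dually if $2\le i\le n-2$. So any other small weight has the form $a\varpi_1+b\varpi_{n-1}$. For $n\ge3$, the value $D(2\varpi_1+\varpi_{n-1})=n(n-1)(n+2)/2$ is too large. Finally, $D(a\varpi_1)=\binom{n+a-1}{a}$. Up to duality this leaves $\theta$, $2\varpi_1$, $3\varpi_1$ for $n\le3$, and $4\varpi_1$ for $n=2$.

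*Types $B,D$, with $\mathfrak g=\mathfrak{so}_N$.* The fundamental dimensions are $\binom Ni$ and, for spin weights, $2^{\lfloor(N-1)/2\rfloor}$. This leaves $\varpi_1$, $\varpi_2=\theta$, and the spin weights for $N\le14$. If $\sigma,\sigma'$ are such spin weights, then
$$D(2\varpi_1)=\dim G+N-1,\qquad D(\varpi_1+\sigma)=(N-1)D(\sigma),$$
and $D(\sigma+\sigma')$ is at least $35$ for $N=7,8$ and at least $126$ for $N\ge9$. None of these sums is small.

*Type $C_r$.* For $i\ge3$, the weights of the $i$th fundamental module include the Weyl orbits of $\varpi_3$ and $\varpi_1$, or of $\varpi_4$ and $\varpi_2$. These give $8\binom r3+2r$ or $16\binom r4+4\binom r2$ weights, too many if $r\ge4$. This leaves $\varpi_1$, $\varpi_2$, and $\varpi_3$ for $r=3$. We have $2\varpi_1=\theta$. The other sums of two are not small:
$$D(\varpi_1+\varpi_2)=\tfrac83r(r^2-1),\qquad D(2\varpi_2)=\tfrac13r(r-1)(2r-1)(2r+3),$$
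and in $C_3$ we have $D(\varpi_i+\varpi_3)=70,126,84$.

*Exceptional types.* The small fundamental modules are the adjoint ones and those of dimensions $7,26,27,56$ for $G_2,F_4,E_6,E_7$. The others have dimension at least $273,351,912,3875$ for $F_4,E_6,E_7,E_8$ respectively. Sums of two small nonadjoint fundamental weights give dimensions $27$ for $G_2$, $324$ for $F_4$, $351$ or $650$ for $E_6$, and $1463$ for $E_7$. None is small. ∎

**Proposition 4.** *Every module named in Lemma 3 satisfies $\operatorname{mod}V=d$.*

*Proof.* If $\lambda=\theta$ and $(\theta,\alpha)>0$, then $2(\theta,\alpha)/(\theta,\theta)$ is a positive integer. So Lemma 2 and Proposition 1 apply.

In all other cases $\lambda=a\varpi_i$. Let $m$ be the coefficient of $\alpha_i$ in the expansion of $\lambda$ in simple roots. Then $(\lambda,\lambda)=m(\lambda,\alpha_i)$, so Lemma 2 reads
$$\Omega\le(m-2)(\lambda,\alpha_i)\quad\text{on }\Lambda^2V .$$
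The number $m$ is $a$ times a diagonal entry of the inverse Cartan matrix [B]:

| Module | $m$ |
|---|---|
| $(A_{n-1},a\varpi_i)$ | $a\,i(n-i)/n$ |
| $(B_r,\varpi_1)$, $(D_r,\varpi_1)$ | $1$ |
| $(C_r,\varpi_i)$, $i<r$ | $i$ |
| $(B_r,\varpi_r)$, $(C_r,\varpi_r)$ | $r/2$ |
| $(D_r,\varpi_r)$ | $r/4$ |
| $(G_2,\varpi_1)$, $(F_4,\varpi_4)$ | $2$ |
| $(E_6,\varpi_1)$ | $4/3$ |
| $(E_7,\varpi_7)$ | $3/2$ |

Thus $m\le2$, and Proposition 1 applies, except for $(B_r,\varpi_r)$ with $r=5,6$.

For these two, let $\widetilde G=\mathrm{Spin}_{2r+2}\times\mathbb C^*$ act on $\widetilde V=V\oplus U$. Here $V$ is viewed as a half-spin module, $U$ is the vector module, and $t\in\mathbb C^*$ acts by $(t,t^{-2})$. Scale the product on the centre so that the two highest weights have orthonormal coordinates
$$\nu=(\tfrac12,\dots,\tfrac12;\tfrac12),\qquad \nu'=(1,0,\dots,0;-1).$$
Then $(\nu,\nu)=(r+2)/4\le2$, $(\nu',\nu')=2$ and $(\nu,\nu')=0$. The nonzero products of $\nu,\nu'$ with simple roots equal $1$. By Lemma 2, $\Omega\le0$ on
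$$\Lambda^2\widetilde V=\Lambda^2V\oplus(V\otimes U)\oplus\Lambda^2U.$$
So $\widetilde V$ is modality-regular, by Proposition 1 and (1).

The group $\widetilde G$ is transitive on the open set $U^\circ$ of nonisotropic vectors. The stabilizer $H$ has identity component $G=\mathrm{Spin}_{2r+1}$, and $V\times U^\circ\cong\widetilde G\times_HV$. Passing from $V$ to this bundle adds $\dim U$ to the dimension of every orbit and of every nonempty $V_{(s)}$. Hence general orbits in $\widetilde V$ have codimension $d$, and
$$d\le\operatorname{mod}V\le\operatorname{mod}\widetilde V=d.\qquad∎$$

For $r=6$, the module $\widetilde V$ occurs in a $\mathbb Z/3$-grading of $E_8$. This suggested the enlargement, although the proof does not use the grading. The idea of studying these spinors through $E_8$ goes back to [GV].

## 4. Quotient dimension and stability

**Lemma 5.** *If $\dim V>\dim G$, then $d=\dim V-\dim G$ and $V$ is stable.*

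*Proof. Step 1: $c(\lambda)\ge c(\theta)$.* Suppose first that $(\lambda,\theta^\vee)\ge2$. Then $|\lambda|\ge|\theta|$ by Cauchy–Schwarz. Also $\lambda-2\theta$ is a weight of $V$, so comparison with the lowest weight gives $(\lambda-2\theta,\rho)\ge-(\lambda,\rho)$. Thus $(\lambda,\rho)\ge(\theta,\rho)$, and the claim follows.

If $(\lambda,\theta^\vee)=1$, then $\lambda$ is a fundamental weight whose simple coroot has coefficient $1$ in $\theta^\vee$. Since $\dim V>\dim G$, there are three possibilities, and in each the ratio exceeds $1$:

| Module | Range | $c(\lambda)/c(\theta)$ |
|---|---|---|
| $(A_{n-1},\varpi_i)$ | $i(n-i)\ge2n$ | $i(n-i)(n+1)/(2n^2)$ |
| $(C_r,\varpi_i)$ | $i\ge3$, $r\ge4$ | $i(2r+2-i)/(4r+4)$ |
| (half-)spin of $\mathfrak{so}_N$ | $N\ge15$ | $N(N-1)/(16(N-2))$ |

The trace forms of $V$ and $\mathfrak g$ are proportional, with ratio $c(\lambda)\dim V/(c(\theta)\dim G)>1$. Hence $\operatorname{tr}_Vh^2>\operatorname{tr}_{\mathfrak g}h^2$ whenever $h\neq0$ is the derivative of a cocharacter.

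*Step 2: general stabilizers are finite.* Otherwise every stabilizer contains a copy of $\mathbb G_m$ or $\mathbb G_a$. Write $V_j,\mathfrak g_j$ for the eigenspaces of an element $h$ as above. Every vector then lies in a subspace $E$ of one of two kinds: $E=V_0$, or $E=V_{\ge0}$ with $h$ the neutral element of an $\mathfrak{sl}_2$-triple.

After conjugating $h$ into $\operatorname{Lie}T$, only finitely many $E$ occur, since they are sums of weight spaces. So $GE$ is dense for one of them, and $V=\mathfrak gx+E$ for some $x\in E$.

In the first case, $\dim V_j\le\dim\mathfrak g_j$ for all $j\ne0$. In the second, $\xi\mapsto\xi x$ induces a surjection $\mathfrak g/\mathfrak g_{>-j}\to V/V_{>-j}$ for each $j\ge1$. In that case the spectrum of $h$ is symmetric, so
$$\operatorname{tr}_Vh^2=2\sum_{j\ge1}(2j-1)\dim V_{\le-j},$$
and likewise for $\mathfrak g$. Both cases give $\operatorname{tr}_Vh^2\le\operatorname{tr}_{\mathfrak g}h^2$, a contradiction. Hence $d=\dim V-\dim G$.

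*Step 3: stability.* Choose algebraically independent $f_1,\dots,f_d\in A$. Consider the two invariant $d$-forms
$$\eta=df_1\wedge\dots\wedge df_d,\qquad \eta'_x=\det(\xi_1x,\dots,\xi_{\dim G}\,x,\ \cdot\,,\dots,\cdot\,).$$
At a general $x$, both come from volume forms on $V/\mathfrak gx$. So $p\eta=q\eta'$ for some nonzero $p,q\in A$. The critical values of $f=(f_1,\dots,f_d)$ lie in a hypersurface $\{\Delta=0\}$.

On the open set where the invariant $p\,\Delta(f)$ is nonzero, we have $\eta'\ne0$. All orbits in this set therefore have the same dimension. The set contains the closure of each of its orbits, so these orbits are closed. ∎

For the remaining modules we use zeros of the moment map. Let $v_i$ be unit weight vectors with distinct weights $\nu_i$, no two of which differ by a root. Root vectors then contribute nothing to $\mu$ on their span, so
$$\mu\Big(\sum a_iv_i\Big)=\sum|a_i|^2\nu_i. \tag{3}$$

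**Lemma 6.** *(a) Suppose $\mu$ vanishes on a subspace $\mathfrak c$, and $V=\mathfrak gx+\mathfrak c$ for some $x\in\mathfrak c$. Then $V$ is stable and $d=\dim\mathfrak c$.*

*(b) Suppose $\Omega<0$ on $\Lambda^2V$, and $\mu(x)=0$ for some $x\neq0$. Then $V$ is stable and $d=1$.*

*Proof.* (a) The set $G\mathfrak c$ is dense and consists of closed orbits. Polarizing $\mu|_{\mathfrak c}=0$ gives $\mathfrak gy\perp\mathfrak c$ for $y\in\mathfrak c$. Thus $V=\mathfrak gy\oplus\mathfrak c$ for general $y\in\mathfrak c$.

(b) By (2), $w\perp\mathfrak gx$ forces $w\in\mathbb Cx$. Apply (a) with $\mathfrak c=\mathbb Cx$. ∎

**Proposition 7.** *If $V\in\mathcal L_j$, then $d=j$. If $V$ is in none of the three lists, then $d\ge3$. Every $V\notin\mathcal L_0$ is stable.*

*Proof.* Lemma 5 settles all modules that are not small. It also settles $(A_1,3\varpi_1)$, $(A_1,4\varpi_1)$ and $(A_2,3\varpi_1)$. By Lemma 3, four groups remain.

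**(i) The list $\mathcal L_0$.** We claim that a general vector is conjugate to a sum of weight vectors with linearly independent weights. Its orbit closure then contains $0$, so $d=0$.

For the natural modules of $SL_n$ and $Sp_{2r}$, this follows from transitivity on nonzero vectors. For $\Lambda^2\mathbb C^n$ with $n$ odd, it is the normal form of a bivector. Realize a half-spin module of $D_5$ as $\Lambda^{\rm even}\mathbb C^5$, and take $x=x_0+x_2+x_4$ with $x_0\ne0$. Exterior multiplication by $\exp(-x_2/x_0)$ belongs to $G$ and removes the term of degree 2. Then $SL_5$ moves the term of degree 4 to a multiple of a basis vector. The two resulting weights are independent.

**(ii) Adjoint modules, $(C_r,\varpi_2)$, $(G_2,\varpi_1)$ and $(F_4,\varpi_4)$.** Let $\mathfrak c$ be the zero weight space, on which $\mu$ vanishes. Every nonzero weight $\alpha$ is a root and has multiplicity one. By $\mathfrak{sl}_2$-theory, the root vector for $\alpha$ maps $\mathfrak c$ onto the weight space of $\alpha$. So $V=\mathfrak gx+\mathfrak c$ for general $x\in\mathfrak c$. Lemma 6(a) gives stability and $d=\operatorname{rk}G,\ r-1,\ 1,\ 2$ respectively.

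**(iii) The modules $(B_r,\varpi_r)$ with $r=4,5,6$.** Write the weights $\frac12(\pm1,\dots,\pm1)$ as sign vectors. A root changes one or two signs. Its root vector acts nontrivially on a weight vector exactly when the sum of the root and the weight is again a weight.

For $r=4,5$, put $x=v_\lambda+v_{-\lambda}$ and $\mathfrak c=\mathbb Cx$. Every other sign vector is reached from one of $\pm\lambda$ by a root whose root vector kills the other term of $x$. Also $v_\lambda-v_{-\lambda}\in(\operatorname{Lie}T)x$. So (3) and Lemma 6(a) give stability and $d=1$.

For $r=6$, split the coordinates into two blocks of three. Let $v_{++},v_{+-},v_{-+},v_{--}$ be unit weight vectors whose signs are constant on each block. By (3), $\mu$ vanishes on the plane $\mathfrak c$ of vectors
$$x=a(v_{++}+v_{--})+b(v_{+-}+v_{-+}).$$
For general $a,b$, the space $\mathfrak gx+\mathfrak c$ contains every weight vector:

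- The four vectors $v_{\pm\pm}$ span $(\operatorname{Lie}T)x+\mathfrak c$.
- A sign vector that is nonconstant on both blocks is reached from one term of $x$ by changing one sign in each block. The corresponding root vector kills the other three terms.
- The remaining sign vectors come in pairs such as $(+--\,|+++)$ and $(+--\,|---)$. The root vectors for $\varepsilon_1$ and $-\varepsilon_2-\varepsilon_3$ send $x$ into the corresponding plane. The images have coordinates $(\gamma_1b,\gamma_2a)$ and $(\gamma_3a,\gamma_4b)$, with nonzero constants $\gamma_i$, and are independent for general $a,b$. The other pairs are treated in the same way.

Lemma 6(a) gives stability and $d=2$.

**(iv) The rest of $\mathcal L_1$.** Here $m<2$ in the table of Proposition 4, so $\Omega<0$ on $\Lambda^2V$. By (3) and Lemma 6(b), it suffices to find distinct weights with sum zero, no two differing by a root.

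If $V$ is self-dual, take $\pm\lambda$. This works because $2\lambda$ is a root only for $(A_1,\varpi_1)$ and $(C_r,\varpi_1)$. Otherwise take the following weights.

| Module | Weights |
|---|---|
| $S^2\mathbb C^n$ | $2\varepsilon_i$ |
| $\Lambda^2\mathbb C^{n}$, $n$ even | $\varepsilon_{2i-1}+\varepsilon_{2i}$ |
| $\Lambda^3\mathbb C^n$, $n=7,8$ | $\varepsilon_i+\varepsilon_{i+1}+\varepsilon_{i+3}$ for $i\in\mathbb Z/n$ |
| $(D_7,\varpi_7)$ | $\varpi_7$, and $\varepsilon_i+\varepsilon_{i+1}+\varepsilon_{i+3}-\varpi_7$ for $i\in\mathbb Z/7$ |
| $(E_6,\varpi_1)$ | $\varpi_1,\ \varpi_6-\varpi_1,\ -\varpi_6$ |

The first two rows are immediate. For the next two, distinct translates of $\{0,1,3\}$ modulo $7$ or $8$ share at most one element. In the last row the differences have squared length $4$, while roots have squared length $2$. ∎

## 5. The algebra of invariants

**Proposition 8.** *If $V\in\mathcal L_j$, then $A$ is a polynomial ring on $j$ homogeneous generators.*

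*Proof.* We know that $d=j$, and the case $d=0$ is trivial. The graded factorial ring $A$ is generated by its homogeneous primes, which we consider up to scalars. Two distinct such primes $p,q$ are algebraically independent. Indeed, a weighted homogeneous relation would make $p^{\deg q}/q^{\deg p}$ algebraic over $\mathbb C$, hence constant. This settles $d=1$.

Let $V\in\mathcal L_2$. Then *$A$ has a homogeneous prime of degree at most $4$*. For ternary cubics, take a prime factor of Aronhold's invariant. All other modules in $\mathcal L_2$ carry a nondegenerate invariant bilinear form $\omega$. If $\omega$ is symmetric, use the invariant $\omega(x,x)$. If it is alternating, use $\sum_a\omega(\xi_ax,x)^2$. Since $2\lambda$ is not a root, the value of this quartic at $v_\lambda+v_{-\lambda}$ is $4(\lambda,\lambda)\,\omega(v_\lambda,v_{-\lambda})^2\ne0$.

Ratios of homogeneous invariants of equal degree form a field $L$ of transcendence degree one. By Lüroth's theorem, $L=\mathbb C(F/F')$ for coprime homogeneous $F,F'\in A$ of a common degree $\delta$. Distinct members of the pencil spanned by $F,F'$ are coprime.

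For distinct homogeneous primes $p,q$, write
$$p^{\deg q}/q^{\deg p}=R(F,F')/S(F,F'),$$
where $R,S$ are coprime binary forms of equal degree. Both fractions are reduced. A linear factor of $R$ therefore shows that a power $p^{e(p)}$ lies in the pencil, where $e(p)=\delta/\deg p$. This holds for every homogeneous prime.

The ratio $p^{e(p)}/q^{e(q)}$ generates $L$, so it is not a proper power in $L$. Hence the integers $e(p)$ are pairwise coprime.

Now fix $p$ with $\deg p\le4$. For $q\ne p$, the integer $e(q)$ divides $\delta=e(p)\deg p$, so it divides $\deg p$. By pairwise coprimality, at most one of these $e(q)$ exceeds $1$. Choose $q\ne p$ so that $e=1$ for all homogeneous primes other than $p,q$. All those primes lie in the pencil, which is spanned by $p^{e(p)}$ and $q^{e(q)}$. Thus $A=\mathbb C[p,q]$. ∎

## 6. Proof of the theorem

If $V\in\mathcal L_j$, Propositions 4, 7 and 8 give $\operatorname{mod}V=d=j$ and $V/\!\!/G\cong\mathbf A^j$. By (1), $V$ is modality-regular. If $V$ is in none of the lists, then $\operatorname{mod}V\ge d\ge3$ by (1) and Proposition 7. This proves the displayed equivalences.

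Every $V\notin\mathcal L_0$ is stable, by Proposition 7. If $V\in\mathcal L_0$, then $A=\mathbb C$, so $\{0\}$ is the only closed orbit and $V$ is not stable. ∎
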